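\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Automorphisms of the same prime order on K3 surfaces]{Symplectic and non--symplectic automorphisms of the same prime order on K3 surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garbagnati and Sarti determined which generic K3 surfaces with a non--symplectic automorphism of prime order $p$ also carry a symplectic automorphism of order $p$. We give a short proof of their theorem. The obstruction comes from reducing the intersection form modulo $p$, and existence from adding copies of the root lattice $A_{p-1}$ to the transcendental lattice. No projective models, elliptic fibrations or lists of families are needed.
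\end{abstract}

\subjclass[2020]{Primary 14J28; Secondary 14J50}
\keywords{K3 surfaces, automorphisms, $p$-elementary lattices}

\maketitle

\section{Introduction}

Let $X$ be a complex K3 surface and $\omega_X$ a nonzero holomorphic 2--form on it. An automorphism of prime order $p$ either preserves $\omega_X$, and is then called {\it symplectic}, or multiplies it by a primitive $p$-th root of unity, and is then called {\it non--symplectic}.

In \cite{N1} Nikulin showed that symplectic automorphisms occur only for $p\leq 7$, and that they are detected by a negative definite sublattice $\Omega_p$ of the N\'eron--Severi group $NS(X)$. This lattice and its orthogonal complement $\Lambda_p$ in $H^2(X,\Z)$ were found in \cite{Mo} and \cite{GS1}. The non--symplectic automorphisms of prime order were classified in \cite{N3}, \cite{AS}, \cite{Ta} and \cite{AST}. On the very general member of each of the resulting families the automorphism acts trivially on $NS(X)$, and we call $X$ {\it generic} whenever this happens.

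In \cite{GS2} Garbagnati and Sarti asked when the two kinds of automorphism occur together, and proved the following result. The integers $r$, $a$, $\delta$ are the usual invariants of $NS(X)$, recalled in Section \ref{sec: auto}.

\begin{theorem}\label{main}{\rm (\cite[Theorem 1.1]{GS2})}
Let $\eta$ be a non--symplectic automorphism of prime order $p$ of a K3 surface $X$.
\begin{itemize}
\item For $p=2$ and $X$ generic, a symplectic involution of $X$ exists if and only if $a>16-r$ or $(r,a,\delta)=(10,6,0)$.
\item For $p=3$ and $X$ generic, a symplectic automorphism of order $3$ exists if and only if $\eta$ fixes exactly $n$ isolated points and $n-3$ curves, for some $n\geq 6$.
\item For $p=5$ and $X$ generic, and for $p=7$ and $X$ arbitrary, there is no symplectic automorphism of order $p$.
\end{itemize}
\end{theorem}

The proof in \cite{GS2}, the only earlier one we know, uses a different argument for each prime. For $p=2$ necessity is obtained by studying the overlattices of $E_8(2)\oplus L$, where $L$ is the complement of $E_8(2)$ in $NS(X)$. Existence is obtained by induction from a double plane when $\delta=1$, and from a geometric model for each of the eight relevant families when $\delta=0$. For $p=3,5$ the possible transcendental lattices are taken from the classification and then examined.

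Here we compare the ranks modulo $p$ of the transcendental lattice $T_X$ and of $\Lambda_p$. An inclusion $T_X\subset\Lambda_p$ gives an inequality between them, and equality forces
$$\Lambda_p\simeq T_X\oplus U(p).$$
This single statement (Proposition \ref{obstruction}) excludes all the generic surfaces that have to be excluded, and it accounts for the exceptional triple $(10,6,0)$. For existence we add copies of $A_{p-1}$ to $T_X$ and recognize the sum as a sublattice of $\Lambda_p$. Theorem \ref{main} is the union of Theorems \ref{seven}, \ref{two}, \ref{three} and \ref{five}.

The results we quote are Theorems \ref{unique}, \ref{sympl} and \ref{fixed}. All three precede \cite{GS2} and are used there too, and no result of \cite{GS2} is assumed. We do borrow ideas from that paper: the reduction to an embedding problem for $T_X$, the rank count for $p=7$, and the device of adding a summand $\langle -2\rangle$ and appealing to uniqueness, which is its induction step \cite[Proposition 4.2]{GS2}. Our inequality is a common form of its length estimates for $p=2$ and $p=5$. The rank modulo a prime is a classical invariant, which Huybrechts \cite{Hu} has applied to a different problem on symplectic automorphisms. What we add is the uniform treatment of the case of equality, and an existence argument which also covers $\delta=0$.

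\section{Lattices and automorphisms of K3 surfaces}\label{sec: auto}

All lattices are integral and non--degenerate. We write $U$ for the hyperbolic plane, $A_n$ and $E_8$ for the negative definite root lattices, and $L(n)$ for $L$ with its form multiplied by $n$. The lattice $H^2(X,\Z)$ is isometric to $\Lambda_{K3}=U^3\oplus E_8^2$, and $T_X$ is the orthogonal complement of $NS(X)$ in it.

Two standard facts will be used freely (see \cite[\S 1]{N2}). An even unimodular lattice of signature $(1,n)$ is isometric to $U\oplus E_8^j$ for some $j\geq 0$. If $L$ is a primitive sublattice of $\Lambda_{K3}$, then the discriminant group $L^\vee/L$ is canonically isomorphic to that of $L^\perp$, with opposite discriminant forms.

\begin{defi}
An even lattice $L$ is {\it $p$-elementary} if $pL^\vee\subset L$. Its {\it length} $l(L)$ is then the dimension of $L^\vee/L$ over $\F_p$. For $p=2$ we put $\delta(L)=0$ if $x^2\in\Z$ for all $x\in L^\vee$, and $\delta(L)=1$ if not.
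\end{defi}

In particular, the orthogonal complement of a primitive $p$-elementary sublattice of $\Lambda_{K3}$ is $p$-elementary, with the same length and, for $p=2$, the same $\delta$.

\begin{theorem}\label{unique}{\rm (\cite[Theorem 3.6.2]{N2}, \cite[\S 1]{RS}; see also \cite[Theorem 1.1]{AST})}
Two indefinite even $p$-elementary lattices of rank at least $3$ are isometric if they have the same signature, the same length and, for $p=2$, the same $\delta$.
\end{theorem}

\begin{theorem}\label{sympl}{\rm (\cite[Theorems 4.7 and 4.15]{N1}, \cite[Theorem 5.7]{Mo}, \cite[Theorem 4.1]{GS1})}
For $p=2,3,5,7$ there is a primitive sublattice $\Lambda_p\subset\Lambda_{K3}$, with orthogonal complement $\Omega_p$, such that for every projective K3 surface $X$:
\begin{itemize}
\item[i)] the invariant lattice in $H^2(X,\Z)$ of a symplectic automorphism of order $p$ contains $T_X$ and is isometric to $\Lambda_p$;
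\item[ii)] if $\Omega_p$ embeds primitively in $NS(X)$, then $X$ has a symplectic automorphism of order $p$.
\end{itemize}
One has $\Omega_2\simeq E_8(2)$, and $\Lambda_p$ is the lattice given in \eqref{table}.
\end{theorem}

\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
p&\Lambda_p&\text{signature}&\text{length}&\text{rank}-\text{length}\\
\hline
2&U^3\oplus E_8(2)&(3,11)&8&6\\
3&U\oplus U(3)^2\oplus A_2^2&(3,7)&6&4\\
5&U\oplus U(5)^2&(3,3)&4&2\\
7&U(7)\oplus\left(\begin{smallmatrix}4&1\\1&2\end{smallmatrix}\right)&(3,1)&3&1\\
\hline
\end{array}
\end{equation}
Each $\Lambda_p$ is $p$-elementary, and $\delta(\Lambda_2)=0$.

From now on $X$ is a K3 surface with a non--symplectic automorphism $\eta$ of prime order $p\leq 7$, and $r=\rank NS(X)$. Such a surface is projective \cite[Theorem 3.1]{N1}, so $NS(X)$ has signature $(1,r-1)$ and $T_X$ has signature $(2,20-r)$. The next lemma is well known (cf.\ \cite[Theorem 2.1]{AST}). It defines the integers $m$ and $a$ used throughout.

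\begin{lemma}\label{nonsympl}
We have $\rank T_X=(p-1)m$ for an integer $m\geq 1$. If $X$ is generic, then $NS(X)$ and $T_X$ are $p$-elementary, and their common length $a$ satisfies $a\leq m$.
\end{lemma}

\begin{proof}
An invariant class of $T_X$ is orthogonal to $\omega_X$, so it lies in $NS(X)\cap T_X=0$. Hence $\eta^*|_{T_X}$ is annihilated by the cyclotomic polynomial $\Phi_p$, and its characteristic polynomial is a power $\Phi_p^m$. If $X$ is generic, $\eta^*$ acts trivially on $NS(X)^\vee/NS(X)\simeq T_X^\vee/T_X$. This group is therefore a quotient of $T_X^\vee/(1-\eta^*)T_X^\vee$, which is killed by $\Phi_p(1)=p$ and has order $\Phi_p(1)^m=p^m$.
\end{proof}

For $p=2$ and $X$ generic we write $\delta=\delta(NS(X))=\delta(T_X)$. For $p=3$ the invariants are related to the fixed locus as follows.

\begin{theorem}\label{fixed}{\rm (\cite[Section 2]{AS})}
Let $p=3$ and let $X$ be generic. If $\eta$ fixes exactly $n$ isolated points and $c$ curves, then $m=10-n$ and $m-a=2(c-n+3)$.
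\end{theorem}

\section{K3 surfaces with both kinds of automorphism}\label{sec: both}

We begin by restating Nikulin's criterion in terms of $T_X$.

\begin{prop}\label{criterion}
If $X$ is generic and $T_X$ embeds primitively in $\Lambda_p$, then $X$ has a symplectic automorphism of order $p$.
\end{prop}

\begin{proof}
Let $S$ be the orthogonal complement in $\Lambda_{K3}$ of the image of $T_X\hookrightarrow\Lambda_p\subset\Lambda_{K3}$. It contains $\Omega_p$ primitively. It is $p$-elementary with the same signature, length and (for $p=2$) $\delta$ as $NS(X)$, so $S\simeq NS(X)$ by Theorem \ref{unique}. Now apply Theorem \ref{sympl} ii).
\end{proof}

\begin{defi}
The {\it $p$-rank} $\rk_pL$ of a lattice $L$ is the rank over $\F_p$ of its Gram matrix reduced modulo $p$.
\end{defi}

The $p$-rank is additive in orthogonal sums. If $L$ is $p$-elementary, the Smith normal form of the Gram matrix gives
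$$\rk_pL=\rank L-l(L).$$
Thus the last column of \eqref{table} is $\rk_p\Lambda_p$.

\begin{lemma}\label{zero}
Let $L$ be $p$-elementary with $\rk_pL=0$, and with $\delta(L)=0$ if $p=2$. Then $L=K(p)$ for an even unimodular lattice $K$.
\end{lemma}

\begin{proof}
The Gram matrix is divisible by $p$, so $L=K(p)$ for a lattice $K$. Since $|\det L|=p^{l(L)}=p^{\rank L}$, the lattice $K$ is unimodular. For odd $p$ it is even because $L$ is. For $p=2$ it is even because the squares in $L^\vee\simeq K(1/2)$ are integers.
\end{proof}

\begin{lemma}\label{split}
Let $T$ be a $p$-elementary sublattice of a lattice $M$. Then $\rk_pT\leq\rk_pM$, and in case of equality $M=T\oplus T^\perp$.
\end{lemma}

\begin{proof}
Put $R=\{x\in M: x\cdot M\subset p\Z\}$. The form modulo $p$ descends to the $\F_p$-vector space $M/R$, which has dimension $\rk_pM$. Its restriction to the image of $T$ has rank $\rk_pT$. This proves the inequality, and shows that equality forces $M=T+R$.

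Let $\pi:M\to T\otimes\Q$ be the orthogonal projection. For $x\in R$ we have $\pi(x)\cdot T=x\cdot T\subset p\Z$, hence $\pi(x)\in pT^\vee\subset T$. So $M=T+R$ implies $\pi(M)=T$, that is, $M=T\oplus T^\perp$.
\end{proof}

\begin{prop}\label{obstruction}
If $X$ is generic and has a symplectic automorphism of order $p$, then
\begin{equation}\label{star}
\rk_pT_X<\rk_p\Lambda_p\qquad\text{or}\qquad T_X\oplus U(p)\simeq\Lambda_p.
\end{equation}
\end{prop}

\begin{proof}
By Theorem \ref{sympl} i) we may regard $T_X$ as a sublattice of $\Lambda_p$. Suppose that the strict inequality fails. Then Lemma \ref{split} gives $\Lambda_p=T_X\oplus L$ with $\rk_pL=0$. As an orthogonal summand of $\Lambda_p$, the lattice $L$ is $p$-elementary, with $\delta(L)=0$ if $p=2$. By Lemma \ref{zero}, $L=K(p)$ with $K$ even and unimodular. The lattice $K$ has $3-2=1$ positive square, and $\rank K=l(L)\leq l(\Lambda_p)\leq 8$. Hence $K\simeq U$.
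\end{proof}

For $p=7$ the ordinary rank is enough, as in \cite{GS2}, and genericity plays no role.

\begin{theorem}\label{seven}
A K3 surface with a non--symplectic automorphism of order $7$ has no symplectic automorphism of order $7$.
\end{theorem}

\begin{proof}
By Lemma \ref{nonsympl}, $\rank T_X\geq 6>4=\rank\Lambda_7$. Apply Theorem \ref{sympl} i).
\end{proof}

\section{Order two}

Let $p=2$ and let $X$ be generic. The form of an even lattice is alternating modulo $2$, so its $2$-rank is even. We can therefore define integers $g,k\geq 0$ by
$$2g=\rk_2T_X=22-r-a,\qquad 2k=\rk_2NS(X)=r-a.$$
Then $r=11-g+k$ and $a=11-g-k$, and the inequality $a>16-r$ means $g\leq 2$.

\begin{prop}\label{exist2}
If $g\leq 2$, then $X$ has a symplectic involution.
\end{prop}

\begin{proof}
Suppose first that $k>0$ or $\delta=1$. Then $T_X\oplus\langle-2\rangle^k$ is $2$-elementary of signature $(2,9+g)$ and length $11-g$, and its invariant $\delta$ equals $1$. By Theorem \ref{unique},
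$$T_X\oplus\langle-2\rangle^k\simeq \bigl(U^g\oplus\langle2\rangle^{2-g}\oplus\langle-2\rangle\bigr)\oplus E_8(2).$$
The bracket has three summands, each equal to $U$ or to $\langle\pm2\rangle$. Each embeds primitively in $U$, because $(e\pm f)^2=\pm2$ for the standard basis $e,f$ of $U$. So $T_X$ embeds primitively in $U^3\oplus E_8(2)=\Lambda_2$, and Proposition \ref{criterion} applies.

Suppose now that $k=\delta=0$. By Lemma \ref{zero}, $NS(X)=K(2)$ with $K$ even unimodular of signature $(1,10-g)$. As $0\leq g\leq2$, we get $K\simeq U\oplus E_8$. So $\Omega_2\simeq E_8(2)$ is a summand of $NS(X)$, and Theorem \ref{sympl} ii) applies.
\end{proof}

\begin{theorem}\label{two}
A generic K3 surface with a non--symplectic involution has a symplectic involution if and only if $a>16-r$ or $(r,a,\delta)=(10,6,0)$.
\end{theorem}

\begin{proof}
The first alternative in \eqref{star} reads $22-r-a<6$, that is, $a>16-r$. The lattice $T_X\oplus U(2)$ has signature $(3,21-r)$, length $a+2$ and the same $\delta$ as $T_X$. By Theorem \ref{unique}, the second alternative thus holds exactly when $(r,a,\delta)=(10,6,0)$. So the condition is necessary by Proposition \ref{obstruction}. It is sufficient by Proposition \ref{exist2} in the first case and by Proposition \ref{criterion} in the second.
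\end{proof}

\section{Order three}

\begin{theorem}\label{three}
A generic K3 surface with a non--symplectic automorphism $\eta$ of order $3$ has a symplectic automorphism of order $3$ if and only if $\eta$ fixes exactly $n$ isolated points and $n-3$ curves, for some $n\geq 6$.
\end{theorem}

\begin{proof}
By Theorem \ref{fixed} the condition on the fixed locus is equivalent to $a=m\leq 4$.

Assume that there is a symplectic automorphism of order $3$, so that \eqref{star} holds. By Lemma \ref{nonsympl} and Theorem \ref{fixed} we can write $m-a=2j$ with an integer $j\geq0$, and then $\rk_3T_X=2m-a=a+4j$. The first alternative in \eqref{star} reads $a+4j<4$, and gives $a=m\leq 3$. The second gives $a=m=4$, by comparing ranks and lengths.

Conversely, let $a=m\leq4$. Then
$$T_X\oplus A_2^{4-m}\oplus U(3)$$
is $3$-elementary of signature $(3,7)$ and length $6$. By Theorem \ref{unique} it is isometric to $\Lambda_3$, and Proposition \ref{criterion} applies.
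\end{proof}

\section{Order five}

\begin{theorem}\label{five}
A generic K3 surface with a non--symplectic automorphism of order $5$ has no symplectic automorphism of order $5$.
\end{theorem}

\begin{proof}
By Lemma \ref{nonsympl}, $\rk_5T_X=4m-a\geq 3m>2=\rk_5\Lambda_5$. Both alternatives in \eqref{star} imply $\rk_5T_X\leq\rk_5\Lambda_5$, so Proposition \ref{obstruction} gives the claim.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
The proofs show that, for generic $X$, the cases of Theorem \ref{main} merge into one statement: $X$ has a symplectic automorphism of order $p$ if and only if \eqref{star} holds. The second alternative in \eqref{star} has a known geometric meaning. For $p=2,3$ it singles out the transcendental lattice of the very general elliptic K3 surface with a $p$-torsion section. On that surface the summand $U(p)$ is spanned by the fiber and the sum of the $p$ torsion sections (see \cite[Section 4]{vGS} and \cite[Section 4]{GS1}).
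\end{rem}

\end{document}
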